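\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ABCtheorem}{Theorem}
\renewcommand{\theABCtheorem}{\Alph{ABCtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathbb{R}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hc}{\dot H^{-1/2,0}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wv}{\widetilde v}
\newcommand{\wh}{\widehat}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title[The Miura map of KP-II near a kink]{On the Miura map of the KP-II equation near a kink:\\ a short proof of the classification theorem}
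\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Pompili's classification of the solutions of the KP-II Miura equation that are close to a modulated kink, for small data in the critical space $\Hc(\RR)$. This is the theorem that defines the B\"acklund transform of KP-II.

We show that the position of the kink is exactly a level curve of a mollified Cole--Hopf phase, so that all the estimates can be read off an explicit formula. Uniqueness follows from the $L^1$ contraction property of Burgers' equation. As a by-product, the logarithmic bound on the position improves to the square root of a logarithm.
\end{abstract}
\maketitle

\section{Introduction}

The Kadomtsev--Petviashvili II equation
\begin{equation}\tag{KP-II}
u_t-6uu_x+u_{xxx}+3\de_x^{-1}u_{yy}=0,\qquad (x,y)\in\RR,
\end{equation}
has the line soliton $-2\sech^2(x-4t)$ among its solutions. In \cite{Po}, Pompili constructs a B\"acklund transform that adds a modulated line soliton to any small solution in the critical space $\Hc(\RR)$, and deduces a codimension-1 stability result for the soliton. The construction rests on the classification of a family of eternal solutions of a forced Burgers equation, \cite[Theorem A]{Po}. The purpose of this paper is to give a simpler proof of that theorem, with all its conclusions.

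\subsection{Description of the problem}
At a fixed time, the transform sends $u$ to $u-2v_x$, where $v$ solves the Miura equation
\begin{equation}\label{M}\tag{$\mathcal M$}
v_y-v_{xx}=(v^2)_x-u_x\qquad\text{on }\RR.
\end{equation}
All functions are real-valued, and solutions are distributional solutions in $L^2_\loc(\RR)$. For $u=0$, the kinks $v=\tanh(x-\gamma)$ solve \eqref{M} and produce the translates of the line soliton. The problem is to show that this one-parameter family persists for small $u$, and that no other solution looks like a kink.

As in \cite{Po}, we write $f_\sigma(x,y):=f(x-\sigma(y))$ for $f$ and $\sigma$ functions of one variable ($\sigma$ may be constant), and we set $\eta^\pm:=\frac12(1\pm\tanh)$. We fix a standard mollifier $\rho$ on $\RR$, supported in the unit ball.

\begin{definition}
A solution $v$ of \eqref{M} is \emph{of kink type} if $v=w+\tanh_\sigma$ for some $w\in L^3(\RR)$ and some $\sigma\in C(\R)$ with $\sigma_y\in L^2(\R)$. No smallness of $w$ or $\sigma_y$ is required.
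\end{definition}

\subsection{Context and previous work}
The Miura map was used to study the stability of KdV solitons by Merle--Vega \cite{MV}, and of KP-II line solitons under $y$-periodic perturbations by Mizumachi--Tzvetkov \cite{MT}. On $\RR$, stability was first proved by Mizumachi \cite{Mi}. The space $\Hc$ is the setting of the small data theory of Hadac--Herr--Koch \cite{HHK}.

The closest work to ours is \cite{Po}; see also the thesis \cite{Po2}. Our comparisons refer to the December 2024 version of \cite{Po}. There, the estimates on the kink and its uniqueness come from a modulation analysis. The Cauchy problem is solved in exponentially weighted spaces, and weighted energy estimates are closed with a spectral bound for a P\"oschl--Teller operator. Existence comes from a Cole--Hopf formula, which is justified by parabolic BMO and H\"older estimates. We keep from \cite{Po} the Cole--Hopf formula, the decomposition of the solution, and the comparison of a solution with the background states in an exponentially weighted norm. We do not use any result of \cite{Po}.

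For the stochastic Burgers equation, Dunlap--Ryzhik \cite{DR} had already built shocks by the same superposition of two ordered solutions. They located the shock on a level curve of the difference of the two primitives, and proved its stability in $L^1$. Our mollified phase is a version of their idea that is suited to rough data. The use of $L^1$ contraction for viscous shocks is classical, see for instance \cite{FS}. For the eternal solutions of the unforced equation we refer to \cite{GS} and the references there.

\subsection{Strategy, main result, and structure of the paper}
We prove the following.

\begin{ABCtheorem}[Pompili]\label{thm:A}
Let $u\in\Hc(\RR)$, assume that $\eps:=\|u\|_{\Hc}$ is small enough, and let $\gamma_0\in\R$.
\begin{enumerate}[label=\rm(\alph*)]
\item Equation \eqref{M} has exactly one solution $v^\pm$ in $L^3(\RR)\pm1$. These solutions satisfy $\|v^\pm\mp1\|_{L^3}\lesssim\eps$ and all the other bounds of Proposition \ref{prop:background} and Lemma \ref{lem:h}.

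\item Equation \eqref{M} has exactly one solution $v$ of kink type such that
\begin{equation}\label{eq:localization}
\int_{\RR}\rho(x-\gamma_0,y)\,v(x,y)\,dx\,dy=0.
\end{equation}
The map $(u,\gamma_0)\mapsto v$ is continuous with values in $L^3_\loc(\RR)$.

\item There is exactly one function $\alpha:\R\to\R$ such that the remainder $\omega$ in
\[
v=\tanh_\alpha+\eta^+_\alpha\cdot(v^+-1)+\eta^-_\alpha\cdot(v^-+1)+\omega
\]
satisfies $\int_\R\omega(x,y)\,dx=0$ for all $y$. It is continuous, and
\begin{gather}
\|\cosh_\alpha\omega\|_{C_0L^2\cap L^2H^1}+\|\alpha_y\|_{L^2}\lesssim\eps,\label{eq:main-est}\\
|\alpha(y)-\alpha(y')|\lesssim\eps\sqrt{\log(2+|y-y'|)}.\label{eq:main-log}
\end{gather}

\item Among the a.e.\ positive functions $\psi$ with $\psi,1/\psi\in L^6_\loc(\RR)$ and $\psi_x\in L^2_\loc(\RR)$, the system
\begin{equation}\label{eq:lax}
(\de_y-\de_x^2+u)\psi=0,\qquad \de_x\log\psi=v
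\end{equation}
has a solution, which is unique up to a positive factor. The same holds with $v^\pm$ in place of $v$. Fix the corresponding solutions $\psi^\pm$. Then, up to a positive factor,
\[
\psi=(1-\theta)\psi^++\theta\psi^-
\]
for a unique $\theta\in(0,1)$, and for fixed $u$ the map $\gamma_0\mapsto\theta$ is a bijection from $\R$ to $(0,1)$.
\end{enumerate}
\end{ABCtheorem}

The bounds in (a) are those of \cite[Corollary 3.2]{Po} for the states $\pm1$. Estimate \eqref{eq:main-log} is stated in \cite{Po} without the square root. We do not revisit the results of \cite{Po} on the KP-II flow and on the range of the transform.

The proof is organized around the phase $\nu=\frac12\log(\psi^+/\psi^-)$, and has three steps.
\begin{enumerate}
\item We construct $v^\pm$ in a parabolic Sobolev space. In this space the bounds on $\log\psi^\pm$ follow from the Cauchy--Schwarz and Hausdorff--Young inequalities, and no BMO or H\"older theory is needed.
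\item The functions $v^c=\frac12(v^++v^-)+\nu_x\tanh(\nu-c)$, $c\in\R$, solve \eqref{M}. One integration by parts shows that, for $v^c$, the condition $\int\omega\,dx=0$ is equivalent to
\[
\frac12\int_\R\sech^2(x-\alpha(y))\,\nu(x,y)\,dx=c.
\]
Part (c) then follows from the mean value theorem. We never write an evolution equation for $\omega$.
\item Along a sequence $y_n\to-\infty$, any solution of kink type is close in $L^1(\R_x)$ to some $v^{c_n}$. By $L^1$ contraction it remains close for all $y>y_n$, so it belongs to the family.
\end{enumerate}

Section \ref{sec:prelim} states three linear estimates, which are proved in Appendix \ref{app}. Section \ref{sec:miura} contains the three steps and the proof of Theorem \ref{thm:A}.

\subsection{Notation}
We write $\jap{x}=(1+x^2)^{1/2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$. In mixed norms such as $L^2H^1$ or $C_0L^2$ the outer variable is $y$, and $C_0$ means continuous and vanishing at $\pm\infty$. The frequency variable is $\zeta=(\xi,\eta)$, and $\|u\|_{\dot H^{s,0}}=\||\xi|^s\wh u\|_2$. We set
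\[
E:=\{z\in C_0L^2: z_x\in L^2(\RR)\},\qquad \|z\|_E:=\|z\|_{L^\infty L^2}+\|z_x\|_2 .
\]
The inequality
\begin{equation}\label{eq:GN}
\|z\|_{L^6(\R)}^3\le\|z\|_{L^2(\R)}^2\|z_x\|_{L^2(\R)}
\end{equation}
gives $E\hookrightarrow L^6(\RR)$. The symbol $*$ denotes convolution on $\RR$, and $*_x$ convolution in $x$ only. We put $\chi:=\frac12\sech^2$, an even function with integral $1$.

\section{Preliminaries: the tilted heat operators}\label{sec:prelim}

For $\lambda\in\{-1,0,1\}$ let
\[
L_\lambda:=\de_y-\de_x^2-2\lambda\de_x,\qquad P_\lambda:=\xi^2+i(\eta-2\lambda\xi),\qquad
\Gamma_\lambda(x,y):=\frac{\mathbf 1_{\{y>0\}}}{\sqrt{4\pi y}}\,e^{-\frac{(x+2\lambda y)^2}{4y}} .
\]
Here $P_\lambda$ is the symbol of $L_\lambda$ and $\Gamma_\lambda$ is its fundamental solution. We also write $\Gamma_\lambda$ for the Fourier multiplier $1/P_\lambda$. For $|s|\le1$, let $\HH^s_\lambda$ be the Hilbert space of tempered distributions with $\wh f\in L^1_\loc$ and
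\[
\|f\|_{\HH^s_\lambda}:=\big\||P_\lambda|^{s/2}\wh f\,\big\|_2<\infty .
\]
Since $\xi^2\le|P_\lambda|$, for $-1\le s\le 0$ we have
\begin{equation}\label{eq:trivial}
\dot H^{s,0}\hookrightarrow\HH^s_\lambda,\qquad \|\de_x\Gamma_\lambda f\|_{\HH_\lambda^{s+1}}\le\|f\|_{\HH^s_\lambda}.
\end{equation}

\begin{lemma}[Embeddings]\label{lem:sobolev}
Let $0\le s\le1$ and $\frac1p=\frac12-\frac s3$. Then $\HH^s_\lambda\hookrightarrow L^p(\RR)$ and $L^{p'}(\RR)\hookrightarrow\HH^{-s}_\lambda$. Moreover, $\de_x\Gamma_\lambda$ is bounded from $\HH^{-1/2}_\lambda$ to $C_0\dot H^{-1/2}$.
\end{lemma}

Given $\lambda$, a slope $\mu\ne-2\lambda$ and $K\ge0$, put $\kappa:=|\mu+2\lambda|$. We call $\beta\in C(\R)$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
|\beta(y)-\beta(y')-\mu(y-y')|\le\frac\kappa2|y-y'|+\frac K\kappa\qquad\text{for all }y,y',
\end{equation}
and we then write $W:=\jap{\kappa(x-\beta(y))}^{-1}$. Implicit constants in estimates involving $W$ depend on $K$ only. By Cauchy--Schwarz, every $\beta$ with $\beta_y-\mu\in L^2$ is admissible with $K=\frac12\|\beta_y-\mu\|_2^2$. These are the curves allowed in \cite{Po}.

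\begin{lemma}[Energy and local smoothing]\label{lem:energy}
If $z=\Gamma_\lambda(F+H_x)$ and $\beta$ is admissible, then
\begin{equation}\label{eq:energy}
\|z\|_E+\kappa\|Wz\|_2\lesssim\|F\|_{6/5}+\|H\|_2 .
\end{equation}
Moreover, $\kappa^{1/2}\|W\de_x\Gamma_\lambda f\|_2\lesssim\|f\|_{\HH^{-1/2}_\lambda}$.
\end{lemma}

\begin{lemma}[Primitives]\label{lem:primitive}
There is a continuous linear map $f\mapsto U$ from $\HH_\lambda^{-1/2}$ to $L^2_\loc(\RR)$ such that
\[
L_\lambda U=f,\qquad U_x=\de_x\Gamma_\lambda f,\qquad e^{|U|}\in L^p_\loc(\RR)\ \text{ for all }p<\infty.
\]
The function $U$ is the sum of a Lipschitz function and a function in $L^2(\RR)$. The function $\chi*_xU$ is continuous, and
\[
|(\chi*_xU)(x,y)-(\chi*_xU)(x,y')|\lesssim\|f\|_{\HH^{-1/2}_\lambda}\sqrt{\log(2+|y-y'|)} .
\]
\end{lemma}

\section{The Miura map near a kink}\label{sec:miura}

From now on $\eps=\|u\|_{\Hc}$ is smaller than a constant that depends only on $\rho$.

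\subsection{The two background solutions}
For $\lambda=\pm1$, the function $\lambda+\wv$ solves \eqref{M} if and only if
\begin{equation}\label{eq:wv}
L_\lambda\wv=(\wv^2-u)_x .
\end{equation}
We construct a solution here, and prove its uniqueness in Subsection \ref{subsec:uniqueness}.

\begin{proposition}\label{prop:background}
Let $\lambda=\pm1$. Equation \eqref{eq:wv} has a solution $\wv=\de_x\Gamma_\lambda f$, where $f=\wv^2-u$ and $\|f\|_{\HH^{-1/2}_\lambda}\lesssim\eps$. For every admissible $\beta$ and every $k\ge0$,
\begin{align}
\|\wv\|_{C_0\dot H^{-1/2}\cap L^3}+\|\wv_x\|_{\Hc}+\kappa^{1/2}\|W\wv\|_2&\lesssim\eps,\label{eq:B1}\\
\|\wv\|_{C_0L^2}+\|\wv_x\|_2+\kappa\|W\wv\|_2&\lesssim\|u\|_2,\label{eq:B2}\\
\|\wv_x\|_{H^k(\RR)}+\|\de_x^{-1}\wv_y-2\lambda\wv\|_{H^k(\RR)}&\lesssim_k\|u\|_{H^k(\RR)},\label{eq:B3}\\
\|\wv\|_2+\|\de_x^{-1}\wv\|_{C_0L^2\cap L^6}+\kappa\|W\de_x^{-1}\wv\|_2&\lesssim\|u\|_{\dot H^{-1,0}}.\label{eq:B4}
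\end{align}
The maps $u\mapsto f$ and $u\mapsto\wv$ are analytic in the corresponding norms.
\end{proposition}

\begin{proof}
We drop the subscript $\lambda$. We solve $f=-u+Q(f,f)$, where $Q(f,g):=(\de_x\Gamma f)(\de_x\Gamma g)$. Let $-1\le s\le0$, $\frac1p=\frac16-\frac s3$ and $\frac1q=\frac1p+\frac13$. By Lemma \ref{lem:sobolev} and \eqref{eq:trivial},
\[
\|Q(f,g)\|_{\HH^s}\lesssim\|Q(f,g)\|_q\le\|\de_x\Gamma f\|_p\|\de_x\Gamma g\|_3\lesssim\|f\|_{\HH^s}\|g\|_{\HH^{-1/2}} .
\]
The solution is the series $f=\sum_{n\ge1}F_n(u,\dots,u)$, where $F_1(u)=-u$ and
\[
F_n(u_1,\dots,u_n)=\sum_{j=1}^{n-1}Q\big(F_j(u_1,\dots,u_j),F_{n-j}(u_{j+1},\dots,u_n)\big).
\]
Indeed, $F_n$ is a sum of at most $4^n$ compositions of the symmetric form $Q$. Hence, for $s\in\{-1,-\frac12,0\}$ and any $j$,
\begin{equation}\label{eq:multilinear}
\|F_n(u_1,\dots,u_n)\|_{\HH^s}\le C^n\|u_j\|_{\HH^s}\prod_{i\ne j}\|u_i\|_{\HH^{-1/2}} .
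\end{equation}
So the series converges for small $\eps$, and $\|f\|_{\HH^s}\lesssim\|u\|_{\dot H^{s,0}}$ for these three values of $s$.

The norms in \eqref{eq:multilinear} depend only on the modulus of the Fourier transform, and \eqref{eq:multilinear} remains true if the symbol $i\xi/P$ of $\de_x\Gamma$ is replaced everywhere by $|\xi|/|P|$. Since $\jap{\zeta_1+\dots+\zeta_n}^k\le n^k\sum_j\jap{\zeta_j}^k$, the case $s=0$ therefore gives
\[
\|F_n(u,\dots,u)\|_{H^k}\le n^{k+1}C^n\eps^{n-1}\|u\|_{H^k}.
\]
Thus $\|f\|_{H^k}\lesssim_k\|u\|_{H^k}$, under a smallness condition that does not depend on $k$.

Now \eqref{eq:B1} follows from \eqref{eq:trivial} and Lemmas \ref{lem:sobolev} and \ref{lem:energy}. Estimate \eqref{eq:B2} is \eqref{eq:energy} with $F=0$ and $H=f$. For \eqref{eq:B3}, note that $\de_x^2\Gamma$ has a bounded symbol and that $\de_x^{-1}\wv_y-2\lambda\wv=\wv_x+f$. For \eqref{eq:B4}, we have $\|\wv\|_2\lesssim\|f\|_{\HH^{-1}}$ and $\|\wv^2\|_{6/5}\le\|\wv\|_2\|\wv\|_3$, and we apply \eqref{eq:energy} to $\de_x^{-1}\wv=\Gamma(\wv^2-u)$. Analyticity follows from the locally uniform convergence of the power series.
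\end{proof}

We denote the two solutions by $\wv^\pm$, the corresponding functions $f$ by $f^\pm$, and we set
\[
v^\pm:=\pm1+\wv^\pm,\qquad b:=\wv^++\wv^-,\qquad h:=\tfrac12(\wv^+-\wv^-).
\]
The forcing cancels in the equation for $h$, and so $h$ is more regular than $\wv^\pm$.

\begin{lemma}\label{lem:h}
We have $\|h\|_E\lesssim\eps$. In particular, $\|\wv^+-\wv^-\|_{C_0L^2\cap L^6}\lesssim\eps$ and $\|bh\|_2\lesssim\eps^2$.
\end{lemma}

\begin{proof}
Subtracting the two equations \eqref{eq:wv} gives $L_0h=(b+bh)_x$. Let $\Pi$ be the Fourier projection onto $\{|\xi|>1\}$. Then
\[
h=g+Th,\qquad g:=(1-\Pi)h+\de_x\Gamma_0\Pi b,\qquad Tz:=\de_x\Gamma_0\Pi(bz).
\]
By \eqref{eq:B1}, $\|(1-\Pi)h\|_E+\|\Pi b\|_2\lesssim\eps$, and hence $\|g\|_E\lesssim\eps$ by \eqref{eq:energy}. By Lemma \ref{lem:sobolev} and \eqref{eq:energy},
\[
\|Tz\|_3\lesssim\|bz\|_{3/2}\lesssim\eps\|z\|_3,\qquad \|Tz\|_E\lesssim\|bz\|_2\lesssim\eps\|z\|_E .
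\]
The first bound shows that $h=\sum_{n\ge0}T^ng$ in $L^3$. The second shows that this series converges in $E$, with sum of norm $\lesssim\eps$.
\end{proof}

\subsection{The phase and the explicit solutions}
Let $U^\pm$ be the primitives given by Lemma \ref{lem:primitive} for $f^\pm$ and $\lambda=\pm1$. Then $V^\pm:=\pm x+y+U^\pm$ satisfy $V^\pm_x=v^\pm$ and solve
\begin{equation}\label{eq:V}
V_y-V_{xx}=V_x^2-u .
\end{equation}
We define the phase and the mollified phase by
\[
\nu:=\tfrac12(V^+-V^-),\qquad N:=\chi*_x\nu .
\]
By \eqref{eq:V} and Lemma \ref{lem:h},
\begin{equation}\label{eq:nu}
\nu_x=1+h,\qquad \nu_y=h_x+b+bh,\qquad\text{and}\qquad\nu_x,\nu_{xx},\nu_y\in L^2_\loc(\RR).
\end{equation}
By Lemma \ref{lem:primitive}, $N$ is continuous and
\begin{equation}\label{eq:N-log}
|N(x,y)-N(x,y')|\lesssim\eps\sqrt{\log(2+|y-y'|)} .
\end{equation}
The function $m:=\mathbf 1_{\{x>0\}}-\eta^+$ is odd, decays exponentially, and satisfies $m'=\delta_0-\chi$. Hence $\nu-N=m*_xh$, and also $N_x=1+\chi*_xh$. Since $h\in C_0L^2$, the phase $\nu$ is continuous, $\nu_x(\cdot,y)=1+h(\cdot,y)$ for every $y$, and
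\begin{equation}\label{eq:N-x}
\|\nu-N\|_\infty+\|N_x-1\|_\infty\lesssim\eps .
\end{equation}
In particular we may assume that $N_x\ge\frac12$.

For $c\in\R$ define
\begin{gather}
V^c:=\log\big(e^{V^+-c}+e^{V^-+c}\big)=\tfrac12(V^++V^-)+\log\big(2\cosh(\nu-c)\big),\notag\\
v^c:=V^c_x=\tfrac12b+(1+h)\tanh(\nu-c).\label{eq:vc}
\end{gather}
The regularity in \eqref{eq:nu} justifies the chain rule. Since $L_0\nu=b\nu_x$ and $v^\pm=\frac12b\pm\nu_x$, we get
\[
L_0V^c=\Big(\frac{b^2}4+\nu_x^2-u\Big)+b\nu_x\tanh(\nu-c)-\nu_x^2\sech^2(\nu-c)=(v^c)^2-u .
\]
So $V^c$ solves \eqref{eq:V} and $v^c$ solves \eqref{M}. We compare $v^c$ with the profile
\[
G_a:=\tanh_a+\eta^+_a\wv^++\eta^-_a\wv^-=\tfrac12b+(1+h)\tanh_a ,
\]
where $a$ is a number or a function of $y$. For constant $a$, both $v^c$ and $G_a$ are continuous functions of $y$ with values in $\mathcal S'(\R)$. Their difference
\[
v^c-G_a=\nu_x\cdot\big(\tanh(\nu-c)-\tanh_a\big)
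\]
does not contain the rough term $b$. The next lemma concerns a single value of $y$, and its norms are taken in $x$.

\begin{lemma}\label{lem:slice}
Let $a,c,y\in\R$ and $\omega:=(v^c-G_a)(\cdot,y)$. Then $\omega\in L^1(\R)$ and
\begin{equation}\label{eq:identity}
\int_\R\omega\,dx=2\big(N(a,y)-c\big).
\end{equation}
If $c=N(a,y)$, then, with $A:=\|\jap{x-a}^{-1}h(\cdot,y)\|_2$,
\begin{equation}\label{eq:slice}
\|\cosh_a\omega\|_2\lesssim A,\qquad\|\cosh_a\omega\|_{H^1}\lesssim A+\|h_x(\cdot,y)\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $h(\cdot,y)\in L^2$, we have $\nu=x+O(\jap x^{1/2})$, and so $\omega\in L^1$. Moreover,
\[
\omega=\de_x\big[\log\cosh(\nu-c)-(\nu-c)\tanh_a\big]+(\nu-c)\sech^2_a .
\]
The bracket tends to $-\log2$ both as $x\to+\infty$ and as $x\to-\infty$. Integrating gives \eqref{eq:identity}.

Let now $c=N(a,y)$, $s:=x-a$ and $r:=\nu-c-s$. Then $r_x=h$ and $\int\chi_a\,r\,dx=0$, so that
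\[
r(x)=\int_\R\chi(x'-a)\int_{x'}^xh(x'',y)\,dx''\,dx' .
\]
By Cauchy--Schwarz, $|r|\lesssim\eps\jap s^{1/2}$ and $|r|\lesssim A\jap s^{3/2}$. The first bound gives $|r|\le\frac14(1+|s|)$, and hence $\sech^2(s+\tau r)\lesssim e^{-3|s|/2}$ for $0\le\tau\le1$. We have $\omega=(1+h)D$, where
\[
D:=\tanh(s+r)-\tanh(s),\qquad D_x=h\sech^2(s+r)+\sech^2(s+r)-\sech^2(s).
\]
The mean value theorem and the second bound on $r$ give
\begin{equation}\label{eq:D}
\cosh(s)|D|\lesssim Ae^{-|s|/3},\qquad\cosh(s)|D_x|\lesssim(A+|h|)e^{-|s|/3}.
\end{equation}
Since $A\le\|h\|_2\lesssim\eps$, the first estimate in \eqref{eq:slice} follows. Using $h^2\le|h|+|h|^3$, we also get
\[
\cosh(s)|\omega_x|\lesssim(A+|h|)e^{-|s|/3}+|h_x|+|h|^3 .
\]
Together with \eqref{eq:GN}, this proves the second estimate.
\end{proof}

\begin{proposition}\label{prop:kink}
For every $c\in\R$, the solution $v^c$ is of kink type and satisfies the conclusions of Theorem \ref{thm:A}{\rm(c)}.
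\end{proposition}

\begin{proof}
By \eqref{eq:identity}, the condition $\int\omega\,dx=0$ means $N(\alpha(y),y)=c$. Since $N_x\ge\frac12$, this determines $\alpha(y)$ uniquely, and
\begin{equation}\label{eq:alpha-incr}
|\alpha(y)-\alpha(y')|\le2\,|N(\alpha(y),y)-N(\alpha(y),y')| .
\end{equation}
So $\alpha$ is continuous, and \eqref{eq:N-log} gives \eqref{eq:main-log}.

In particular $|\alpha(y)-\alpha(y')|\le|y-y'|+1$. Thus $\alpha$ is admissible for both $\lambda=\pm1$, with $\mu=0$ and $\kappa=K=2$. By \eqref{eq:B1},
\begin{equation}\label{eq:along}
\|\jap{x-\alpha}^{-1}b\|_{L^2(\RR)}+\|\jap{x-\alpha}^{-1}h\|_{L^2(\RR)}\lesssim\eps .
\end{equation}
By \eqref{eq:nu}, $N_y=\chi*_x(h_x+bh+b)$. Hence, whenever $|x_0-\alpha(t)|\le2$,
\[
|N_y(x_0,t)|\lesssim g(t):=\|h_x(\cdot,t)\|_2+\|(bh)(\cdot,t)\|_2+\|\jap{x-\alpha(t)}^{-1}b(\cdot,t)\|_2 .
\]
For $y<y'\le y+1$ we can take $x_0=\alpha(y)$ for all $t\in[y,y']$, and \eqref{eq:alpha-incr} gives $|\alpha(y)-\alpha(y')|\lesssim\int_y^{y'}g\,dt$. So $\alpha$ is locally absolutely continuous, and $\|\alpha_y\|_2\lesssim\|g\|_2\lesssim\eps$ by Lemma \ref{lem:h} and \eqref{eq:along}.

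Lemma \ref{lem:h}, \eqref{eq:slice} and \eqref{eq:along} give $\|\cosh_\alpha\omega\|_{L^\infty L^2\cap L^2H^1}\lesssim\eps$. We check that $\cosh_\alpha\omega\in C_0L^2$. With $D$ as above and $a=\alpha(y)$, we have $\cosh_\alpha\omega=(1+h)\cosh_\alpha D$. The function $\cosh_\alpha D$ is continuous on $\RR$, and by \eqref{eq:D} it is bounded by $C\|h(\cdot,y)\|_2\,e^{-|x-\alpha(y)|/3}$. So it lies in $C_0(L^2\cap L^\infty)$, and the claim follows from $h\in C_0L^2$. This proves \eqref{eq:main-est}.

Finally, $\omega\in L^2\cap L^6\subset L^3(\RR)$. Hence $v^c-\tanh_\alpha=\eta^+_\alpha\wv^++\eta^-_\alpha\wv^-+\omega\in L^3(\RR)$.
\end{proof}

\subsection{Uniqueness}\label{subsec:uniqueness}
We need two lemmas. The first expresses that the transport in $L_1$ carries everything to the left. Its role is that of the weighted estimate in \cite[Proposition 3.9]{Po}. We use the weak Young inequality $\|J*f\|_3\lesssim\|J\|_{L^{3/2,\infty}}\|f\|_{3/2}$, see \cite[\S4.3]{LL}.

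\begin{lemma}[Exponential tails]\label{lem:tails}
Let $\sigma_y\in L^2(\R)$. Let $z,B,F\in L^3(\RR)$ and $H\in L^2(\RR)$ satisfy $L_1z=(Bz+F)_x+H$. Then there is a half-plane $S=\{y<y_0\}$ such that
\[
\|e^{x-\sigma}z\|_{L^3(S)}\lesssim_\sigma\|e^{x-\sigma}F\|_3+\|e^{x-\sigma}H\|_2 .
\]
\end{lemma}

\begin{proof}
Since $z\in L^3(\RR)$, we can write Duhamel's formula starting from times $y_n\to-\infty$ at which $\|z(\cdot,y_n)\|_3\to0$. In the limit we get, almost everywhere,
\[
|z|\le T|z|+g,\qquad T\phi:=|\de_x\Gamma_1|*(|B|\phi),\qquad g:=|\de_x\Gamma_1|*|F|+\Gamma_1*|H| .
\]
The kernels vanish for $y<0$, so we may restrict all functions to $S$. From $|\de_x\Gamma_0|\lesssim(x^2+y)^{-1}$ for $y>0$ we see that $\de_x\Gamma_0$ and $\de_x\Gamma_1$ belong to $L^{3/2,\infty}(\RR)$. Thus $T$ has norm $\lesssim\|B\|_{L^3(S)}$ on $L^3(S)$.

Next we use
\[
e^x\Gamma_1=e^{-y}\Gamma_0,\qquad e^x\de_x\Gamma_1=e^{-y}(\de_x\Gamma_0-\Gamma_0),\qquad|\sigma(y)-\sigma(y')|\le\tfrac12|y-y'|+\tfrac12\|\sigma_y\|_2^2 .
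\]
They imply that, for $\phi\ge0$,
\[
e^{x-\sigma}\big((\Gamma_1+|\de_x\Gamma_1|)*\phi\big)\lesssim_\sigma J*(e^{x-\sigma}\phi),\qquad J:=e^{-y/2}(\Gamma_0+|\de_x\Gamma_0|).
\]
As $J\in L^1\cap L^{3/2,\infty}$, convolution with $J$ maps $L^p$ to $L^3$ for $\frac32\le p\le3$. Hence $\|e^{x-\sigma}g\|_3$ is bounded by the right-hand side in the statement, and $T$ has norm $\lesssim_\sigma\|B\|_{L^3(S)}$ also on the weighted space $e^{-(x-\sigma)}L^3(S)$.

Choose $y_0$ so that both norms of $T$ are at most $\frac12$. Since $T$ preserves positivity, $|z|\le\sum_{j<n}T^jg+T^n|z|$. The last term tends to $0$ in $L^3(S)$, and the sum is bounded in the weighted space by twice the norm of $g$.
\end{proof}

The second lemma is the usual $L^1$ contraction. Since our solutions are rough, we include a proof, by the duality method of Holmgren and Oleinik \cite{Ol}.

\begin{lemma}[$L^1$ contraction]\label{lem:contraction}
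Let $q$ be one of the functions $1$, $-1$, $\tanh(x)$. Let $v_1,v_2$ solve \eqref{M}, with $v_j-q\in L^3(\R\times I)$ for every bounded interval $I$. Then $z:=v_1-v_2\in C(\R_y,\mathcal S'(\R))$, and if $z(\cdot,y_0)\in L^1$ then
\[
\|z(\cdot,y_1)\|_1\le\|z(\cdot,y_0)\|_1\qquad\text{for almost every }y_1>y_0 .
\]
\end{lemma}

\begin{proof}
We have $z_y=z_{xx}+(Bz)_x$ with $B:=v_1+v_2$, which gives the continuity in $y$. Let $S=\R\times(y_0,y_1)$. Choose $B_n\in2q+C_c^\infty(\RR)$ with $\|B_n-B\|_{L^3(S)}\to0$. Given $\phi\in C_c^\infty(\R)$, solve backwards
\[
\Phi_y+\Phi_{xx}-B_n\Phi_x=0,\qquad\Phi(\cdot,y_1)=\phi .
\]
The coefficient $B_n$ is bounded together with all its derivatives. So $\Phi$ is smooth and of Schwartz class in $x$, and $|\Phi|\le\|\phi\|_\infty$ by the maximum principle. Testing the equation for $z$ against $\Phi$,
\[
\Big|\int z(x,y_1)\phi(x)\,dx\Big|\le\|z(\cdot,y_0)\|_1\|\phi\|_\infty+\|z\|_{L^3(S)}\|B_n-B\|_{L^3(S)}\|\Phi_x\|_{L^3(S)} .
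\]
It remains to bound $R:=\Phi_x$ in $L^3(S)$ uniformly in $n$. We have $R_y+R_{xx}=(B_nR)_x$. So, with norms in $x$ and by \eqref{eq:GN},
\[
-\frac12\frac d{dy}\|R\|_2^2+\|R_x\|_2^2=\int B_nRR_x\,dx\le\frac12\|R_x\|_2^2+C\big(1+\|B_n-2q\|_3^3\big)\|R\|_2^2 .
\]
Gronwall's inequality bounds $R$ in $L^\infty L^2\cap L^2H^1$ on $S$, hence in $L^2(S)\cap L^6(S)\subset L^3(S)$.
\end{proof}

\begin{proposition}\label{prop:uniqueness}
The only solution of \eqref{M} in $L^3(\RR)\pm1$ is $v^\pm$. Every solution of kink type equals $v^c$ for some $c\in\R$.
\end{proposition}

\begin{proof}
Let $v\in L^3+1$ be a solution. Then $z=v-v^+$ solves $L_1z=(Bz)_x$ with $B=v-1+\wv^+\in L^3$. By Lemma \ref{lem:tails}, $z$ vanishes on a half-plane $\{y<y_0\}$, and then everywhere by Lemma \ref{lem:contraction}. The reflection $(u,v)\mapsto(u(-x,y),-v(-x,y))$ preserves \eqref{M}. It gives the uniqueness of $v^-$, and it exchanges the roles of $v^+$ and $v^-$.

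Now let $v=w+\tanh_\sigma$ be of kink type, and put $z^\pm:=w-\wv^\pm\in L^3(\RR)$. Using $\tanh''+(\tanh^2)'=0$ and $\tanh=1-2\eta^-$, we find
\[
L_1z^+=\big((w+\wv^+)z^+-4\eta^-_\sigma w\big)_x+\sigma_y\sech^2_\sigma .
\]
Here $e^{x-\sigma}\eta^-_\sigma w\in L^3$ and $e^{x-\sigma}\sigma_y\sech^2_\sigma\in L^2$. By Lemma \ref{lem:tails} and the reflection, $e^{\pm(x-\sigma)}z^\pm\in L^3(\{y<y_0\})$ for some $y_0$. Since
\[
v-G_\sigma=\eta^+_\sigma z^++\eta^-_\sigma z^-=\tfrac12\sech_\sigma\cdot\big(e^{x-\sigma}z^++e^{-(x-\sigma)}z^-\big),
\]
the function $y\mapsto\|(v-G_\sigma)(\cdot,y)\|_1$ belongs to $L^3(-\infty,y_0)$.

Lemma \ref{lem:contraction} applies to $v$ and any $v^c$, with $q=\tanh$. In particular $v$ has a representative that is continuous in $y$ with values in $\mathcal S'(\R)$, and we use this one. Choose $y_n\to-\infty$ with $\|(v-G_\sigma)(\cdot,y_n)\|_1\to0$, and set $c_n:=N(\sigma(y_n),y_n)$. By \eqref{eq:slice} and $h\in C_0L^2$,
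\[
\delta_n:=\|(v-v^{c_n})(\cdot,y_n)\|_1\le\|(v-G_\sigma)(\cdot,y_n)\|_1+C\|h(\cdot,y_n)\|_2\longrightarrow0 .
\]
By Lemma \ref{lem:contraction}, $\|(v-v^{c_n})(\cdot,y)\|_1\le\delta_n$ for almost every $y>y_n$. Thus $v^{c_n}\to v$ in $L^1_\loc(\RR)$.

Along a subsequence, $c_n\to c\in[-\infty,\infty]$. If $c=\mp\infty$, then \eqref{eq:vc} gives $v=v^\pm$, which is impossible because $\tanh_\sigma\mp1\notin L^3(\RR)$. So $c$ is finite, and \eqref{eq:vc} gives $v=v^c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Two points remain: the relation between $c$ and $\gamma_0$, and the system \eqref{eq:lax}.

\begin{lemma}[Change of parameter]\label{lem:parameter}
For each $\gamma_0$ there is exactly one $c$ such that $v^c$ satisfies \eqref{eq:localization}. The map $\gamma_0\mapsto c$ is a bijection of $\R$, and $(u,\gamma_0)\mapsto v^c$ is continuous with values in $L^3_\loc(\RR)$.
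\end{lemma}

\begin{proof}
Define
\begin{gather*}
\Lambda(c,\gamma):=\int_{\RR}\rho(x-\gamma,y)v^c\,dx\,dy,\qquad t:=N(\gamma,0)-c,\\
\phi(t):=\int_{\RR}\rho(x,y)\tanh(x+t)\,dx\,dy .
\end{gather*}
On the support of $\rho(x-\gamma,y)$, \eqref{eq:N-log} and \eqref{eq:N-x} give $\nu-c=x-\gamma+t+O(\eps)$. We insert this in \eqref{eq:vc} and in $\de_cv^c=-(1+h)\sech^2(\nu-c)$, use $\|b\|_3+\|h\|_3\lesssim\eps$, and let $\de_\gamma$ fall on $\rho$. Uniformly in $c$ and $\gamma$, we obtain
\[
\Lambda=\phi(t)+O(\eps),\qquad\de_\gamma\Lambda=\phi'(t)+O(\eps),\qquad\de_c\Lambda=-\phi'(t)+O(\eps).
\]
The function $\phi$ increases from $-1$ to $1$, with $\phi'>0$. So for small $\eps$ we have $\de_c\Lambda<0<\de_\gamma\Lambda$ when $t$ is in the compact interval $\{|\phi|\le\frac12\}$, while $\Lambda$ has the sign of $\phi(t)$ outside this interval. Now $t$ is a decreasing bijection of $\R$ as a function of $c$, and an increasing one as a function of $\gamma$. Hence each of $\Lambda(\cdot,\gamma)$ and $\Lambda(c,\cdot)$ has exactly one zero, where it changes sign. This proves the first two claims.

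By Proposition \ref{prop:background} and Lemma \ref{lem:primitive}, $b,h\in L^3$ and $\nu\in L^2_\loc$ depend continuously on $u$. By \eqref{eq:vc} and dominated convergence, $(u,c)\mapsto v^c\in L^3_\loc$ is continuous. So $\Lambda$ is continuous in $(u,c,\gamma)$. Its zero $c$ is unique and is a sign change, and therefore it depends continuously on $(u,\gamma)$.
\end{proof}

If $\psi,\psi_x\in L^2_\loc(\RR)$, the product $u\psi$ is the distribution $\phi\mapsto\jap{u,\psi\phi}$, where the pairing is between $L^2H^{-1}$ and $L^2H^1$.

\begin{lemma}[Lax eigenfunctions]\label{lem:lax}
Let $V$ be one of $V^+$, $V^-$, $V^c$, and let $v=V_x$. Then $\psi=e^V$ belongs to the class in Theorem \ref{thm:A}{\rm(d)} and solves \eqref{eq:lax}. Every solution in that class is a positive multiple of $\psi$.
\end{lemma}

\begin{proof}
We have $v\in L^3_\loc$, and $e^{|V|}\in L^p_\loc$ for all $p<\infty$ by Lemma \ref{lem:primitive}. Let a subscript $n$ on $V$, $v$, $v^2$, $u$ denote mollification at scale $1/n$, and put $\psi_n:=e^{V_n}$. By \eqref{eq:V},
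\[
(\de_y-\de_x^2+u_n)\psi_n=\big((v^2)_n-(v_n)^2\big)\psi_n .
\]
By Jensen's inequality $\psi_n$ is bounded in every $L^p_\loc$, $p<\infty$, so it converges to $\psi$ in each of these spaces. Therefore $\de_x\psi_n=v_n\psi_n\to v\psi$ in $L^2_\loc$. Also $u_n\to u$ in $L^2H^{-1}$, and $(v^2)_n-(v_n)^2\to0$ in $L^{3/2}_\loc$. Passing to the limit gives \eqref{eq:lax}.

Any other solution has the same logarithmic $x$-derivative, so it has the form $\ell(y)\psi$. Fix $0\le\phi\in C_c^\infty(\R)$ with integral $1$, and set
\[
I(y):=\int_\R\psi\phi\,dx,\qquad R(y):=\int_\R\psi\phi''\,dx-\jap{u(\cdot,y),\psi(\cdot,y)\phi}.
\]
The equations for $\psi$ and $\ell\psi$ give $I'=R\in L^1_\loc$ and $(\ell I)'=\ell R\in L^1_\loc$. By Jensen's inequality $I\ge\exp\int V\phi\,dx$, and $\int V\phi\,dx$ is locally bounded because its derivative is in $L^1_\loc$ by \eqref{eq:V}. So $\ell=(\ell I)/I$ is locally absolutely continuous, and $\ell'=0$ by the quotient rule.
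\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (a) is contained in Propositions \ref{prop:background} and \ref{prop:uniqueness} and Lemma \ref{lem:h}. By Propositions \ref{prop:kink} and \ref{prop:uniqueness}, the solutions of kink type are exactly the functions $v^c$. So (b) is Lemma \ref{lem:parameter}, and (c) is Proposition \ref{prop:kink}.

The first statements of (d) are Lemma \ref{lem:lax}. Taking $\psi^\pm=e^{V^\pm}$, we have $e^{V^c}=e^{-c}\psi^++e^c\psi^-$, so that $\theta=e^c/(e^c+e^{-c})$. Another normalization of $\psi^\pm$ only shifts $c$ in this formula. The number $\theta$ is unique because $\psi^+/\psi^-=e^{2\nu}$ is not constant. Finally, $\gamma_0\mapsto c\mapsto\theta$ is a bijection by Lemma \ref{lem:parameter}.
\end{proof}

\appendix

\section{Proofs of the linear estimates}\label{app}

We write $P=P_\lambda$ and drop the subscript $\lambda$ from $\Gamma$ and $\HH^s$. By a shear and by scaling,
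\begin{equation}\label{eq:volume}
|\{|P|\le\tau\}|=C\tau^{3/2},\qquad\int_\R|P|^{-3/2}\,d\eta=\frac{C'}{|\xi|}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:sobolev}]
After a shear we may assume $\lambda=0$, so that $|\xi\eta|^{s/3}\le|P|^{s/2}$. We use the Sobolev embedding $\dot H^{s/3}(\R)\hookrightarrow L^p(\R)$ in each variable, with Minkowski's inequality in between:
\[
\|f\|_p\lesssim\big\||D_x|^{s/3}f\big\|_{L^p_yL^2_x}\le\big\||D_x|^{s/3}f\big\|_{L^2_xL^p_y}\lesssim\big\||\xi\eta|^{s/3}\wh f\,\big\|_2\le\|f\|_{\HH^s}.
\]
The second embedding is the dual one. Next, by Cauchy--Schwarz and \eqref{eq:volume},
\[
|\xi|^{-1/2}\int_\R\frac{|\xi||\wh f|}{|P|}\,d\eta\lesssim\Big(\int_\R|P|^{-1/2}|\wh f|^2\,d\eta\Big)^{1/2}.
\]
Taking the $L^2_\xi$ norm bounds $\de_x\Gamma f$ in $L^\infty\dot H^{-1/2}$. Continuity and decay in $y$ follow from the Riemann--Lebesgue lemma and dominated convergence.
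\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
By Lemma \ref{lem:sobolev}, the map $(F,H)\mapsto z$ is continuous from $L^{6/5}\times L^2$ to $\HH^1$. So it suffices to take $F,H\in C_c^\infty(\RR)$. Then $z$ is smooth, of Schwartz class in $x$, vanishes for very negative $y$, and belongs to $C_0L^2$. Put $M:=\|F\|_{6/5}+\|H\|_2$. Multiplying $L_\lambda z=F+H_x$ by $z$, integrating, and using \eqref{eq:GN}, we get $\|z\|_E+\|z\|_6\lesssim M$.

The weighted bound is proved by Kato's multiplier method \cite{Ka}. By \eqref{eq:admissible}, the Lipschitz function
\[
\bar\beta(y):=\inf_{y'}\Big\{\beta(y')+\mu(y-y')+\frac\kappa2|y-y'|\Big\}
\]
satisfies $|\bar\beta-\beta|\le K/\kappa$ and $|\bar\beta_y-\mu|\le\kappa/2$. Replacing $\beta$ by $\bar\beta$ changes $W$ by a factor of at most $1+K$. So we may assume that $\beta_y+2\lambda$ has constant sign and modulus at least $\kappa/2$. Let $a:=\arctan(\kappa(x-\beta))$, so that $a_x=\kappa W^2$ and $a_y=-\beta_ya_x$. Multiplying the equation by $az$ and integrating in $x$,
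\[
\frac{\beta_y+2\lambda}2\int a_xz^2\,dx=-\frac12\frac d{dy}\int az^2\,dx-\int(z_x+H)(az_x+a_xz)\,dx+\int azF\,dx .
\]
We integrate over $y<y_1$. With norms taken on this half-plane, we get $\kappa^2\|Wz\|_2^2\lesssim M^2+M\kappa\|Wz\|_2$. Letting $y_1\to\infty$ proves \eqref{eq:energy}.

For the last claim, split $f=f_1+f_2$ according to whether $|P|\le\kappa^2$ or $|P|>\kappa^2$. Then
\[
\|f_1\|_2\le\kappa^{1/2}\|f\|_{\HH^{-1/2}},\qquad\|\de_x\Gamma f_2\|_2\le\kappa^{-1/2}\|f\|_{\HH^{-1/2}},
\]
and it remains to apply \eqref{eq:energy} with $F=0$ and $H=f_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:primitive}]
We normalize the Fourier transform by $f=\int e^{i(x\xi+y\eta)}\wh f\,d\zeta$, and assume $\|f\|_{\HH^{-1/2}}=1$. Define $U:=U_1+U_2$ by
\[
U_1(x,y):=\int_{|P|\le1}\big(e^{i(x\xi+y\eta)}-1\big)\frac{\wh f}P\,d\zeta,\qquad\wh{U_2}:=\mathbf 1_{\{|P|>1\}}\frac{\wh f}P .
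\]
On $\{|P|\le1\}$ we have $|\zeta|\lesssim|P|^{1/2}$, and $|P|^{-1/2}$ is integrable there by \eqref{eq:volume}. So Cauchy--Schwarz shows that $U_1$ is Lipschitz, with a bounded constant, and $U_1(0,0)=0$. Also $\|U_2\|_2\lesssim1$. Clearly $L_\lambda U=f$ and $U_x=\de_x\Gamma f$.

For the exponential integrability we argue as for Trudinger's inequality \cite{Tr}. Let $p\ge3$ and $\frac1r=\frac12-\frac1p$. By \eqref{eq:volume}, $\int_{|P|>1}|P|^{-3r/4}\,d\zeta\lesssim(r-2)^{-1}\lesssim p$. The Hausdorff--Young and H\"older inequalities then give
\[
\|U_2\|_p\lesssim\big\||P|^{-3/4}\big\|_{L^r(|P|>1)}\lesssim\sqrt p .
\]
Expanding the exponential in its power series, we see that $e^{q|U_2|}\in L^1_\loc$ for every $q<\infty$.

Finally, $\wh\chi$ is a Schwartz function, so $\int_{|P|>1}|\wh\chi(\xi)|^2|P|^{-3/2}\,d\zeta<\infty$. Hence $\chi*_xU_2$ has an integrable Fourier transform and is bounded and continuous. With $R:=2+|y-y'|$, Cauchy--Schwarz and \eqref{eq:volume} give
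\begin{align*}
|(\chi*_xU)(x,y)-(\chi*_xU)(x,y')|^2&\lesssim1+\int_{|P|\le1}\frac{\min\{1,R^2|P|\}}{|P|^{3/2}}\,d\zeta\\
&\lesssim1+\int_0^1\min\{1,R^2\tau\}\,\frac{d\tau}\tau\lesssim\log R .\qedhere
\end{align*}
\end{proof}

\end{document}
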